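\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{L(\log^+\!\!L)}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\nb}[1]{\|#1\|_{\mathrm B}}

\begin{document}

\title{The exact position of block spaces among Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<q\le\infty$ and $v>-1$. The inclusion $B^{0,v}_q(X)\subseteq\LL^{1+v}(X)$ is known to be proper when $X$ is Ahlfors regular. We give a necessary and sufficient condition for it to be proper on an arbitrary quasi-metric measure space. For doubling measures, and for all Radon measures on $\mathbb R^n$, the two spaces coincide exactly when the points of mass at most $a$ have total measure $O(a^\varepsilon)$ as $a\to0$, for some $\varepsilon>0$. They also coincide on a certain nonatomic compact metric space.

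On spaces of homogeneous type we characterize the functions in $B^{k,v}_q(X)$, for every $k\ge0$, by their $L^q$ norms outside sets of small Hausdorff content. In the nonatomic case we deduce the least and the greatest block norm, up to constants, among functions with a given distribution. This determines all Orlicz spaces that contain $B^{k,v}_q(X)$ and all that are contained in it. On the sphere, for example, some rearrangement of $f$ lies in $B^{0,v}_q$ if and only if $f\in\LL^{1+v}$, and every rearrangement does if and only if $f\in L^q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a \emph{quasi-metric measure space}. By this we mean that $d:X\times X\to[0,\infty)$ is symmetric, vanishes exactly on the diagonal and satisfies $d(x,y)\le A(d(x,z)+d(z,y))$, that Borel sets and balls $B(x,r)=\{y:d(x,y)<r\}$ are $\mu$-measurable, and that $0<\mu(B)<\infty$ for each ball $B$. The space is \emph{of homogeneous type} if $\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x$ and $r$. It is \emph{nonatomic} if $\mu(\{x\})=0$ for all $x$. Ahlfors-regular spaces, such as $\mathbb R^n$ and the unit sphere $\Sp$, have both properties.

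Let $1<q\le\infty$, $k\ge0$ and $v>-1$. A \emph{$q$-block} on a ball $B$ is a function $a$ that vanishes outside $B$ and satisfies $\|a\|_{L^q}\le\mu(B)^{-1/q'}$. Put
\[
w(t)=1+\chi_{(0,1)}(t)\int_t^1s^{-1-k}\bigl(\log(1/s)\bigr)^v\,ds,\qquad t>0.
\]

\begin{definition}[Block space $B^{k,v}_q(X)$]
For $f\in L^1(X)$, let
\[
\|f\|_{B^{k,v}_q(X)}=\inf\Big\{\sum_j|\lambda_j|\,w(\mu(B_j)):\ f=\sum_j\lambda_ja_j,\ a_j\text{ is a $q$-block on }B_j\Big\}.
\]
The block space $B^{k,v}_q(X)$ is the set of those $f$ for which this quantity is finite.
\end{definition}

\begin{definition}[Orlicz space $\LL^\beta(X)$]
For $\beta>0$, a measurable function $f$ belongs to $\LL^\beta(X)$ if $\int_X|f|(\log(2+|f|))^\beta\,d\mu<\infty$.
\end{definition}

Blocks go back to Taibleson and Weiss \cite{TW}; see also the book \cite{LTW}. The spaces $B^{k,v}_q(\Sp)$ serve as classes of rough kernels for singular integrals, and closely related spaces are preduals of Morrey spaces \cite{BRV}. Keitoku and Sato \cite{KS} compared $B^{k,v}_q(\Sp)$ with the Lebesgue spaces. They showed in particular that it equals $L^q(\Sp)$ if $k>1/q'$, or if $k=1/q'$ and $v\ge0$. Ye and Zhu \cite{YZ} embedded $B^{0,v}_q(\Sp)$ into $H^1(\Sp)+\LL^{1+v}(\Sp)$. The comparison with $\LL^{1+v}$ itself was settled in 2026 by Chen, Ji, Wang and Wu.

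\begin{theoremA}[\cite{CJWW}]\label{A}
If $X$ is Ahlfors regular, $1<q\le\infty$ and $v>-1$, then
$B^{0,v}_q(X)\subsetneq\LL^{1+v}(X)$.
\end{theoremA}

They also proved that the inclusion fails if the Young function is multiplied by an unbounded increasing factor. Independently, Hawawsheh, Al-Salman and Pan obtained the inclusion on the sphere, together with the following stronger form of its strictness.

\begin{theoremA}[\cite{HAP}]\label{B}
Some function in $\bigcap_{\beta>0}\LL^\beta(\Sp)$ belongs to none of the spaces $B^{0,v}_q(\Sp)$. Moreover, $B^{0,v}_q(\Sp)\subsetneq B^{0,v}_p(\Sp)$ for $1<p<q\le\infty$.
\end{theoremA}

Both theorems separate the spaces by particular functions on a regular space $X$. They lead to the following questions.

\begin{problem}\label{pro}
For which spaces $X$ is the inclusion in Theorem \ref{A} proper? Which functions belong to $B^{k,v}_q(X)$? Which Orlicz spaces contain $B^{k,v}_q(X)$, and which are contained in it?
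\end{problem}

\subsection{Main results}

We answer the first question without any hypothesis on $X$. Write
\[
\ell(t)=\log(e+1/t),\qquad t>0.
\]

\begin{theorem}\label{T1}
Let $(X,d,\mu)$ be a quasi-metric measure space, $1<q\le\infty$ and $v>-1$. Then
\begin{equation}\label{incl}
B^{0,v}_q(X)\subseteq\LL^{1+v}(X).
\end{equation}
Equality holds if and only if there is $K\ge1$ such that, for every set $E$ with $0<\mu(E)<\infty$, some ball $B$ satisfies
\begin{equation}\label{D}
\mu(B)\le K\mu(B\cap E)\quad\text{and}\quad \ell(\mu(B))\le K\ell(\mu(E)).
\end{equation}
In particular, whether equality holds does not depend on $q$ or $v$.
\end{theorem}

In the usual settings this criterion reduces to a condition on the masses of points. A family of sets is a \emph{Vapnik--Chervonenkis (VC) class} if, for some $\nu$, it cuts out at most $(N+1)^\nu$ different subsets from every set of $N$ points. Euclidean balls form such a class; see \cite{Du}.

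\begin{theorem}\label{T2}
Let $1<q\le\infty$ and $v>-1$.
\begin{enumerate}
\item Suppose that $X$ is of homogeneous type, or that its balls form a VC class (for instance, $X$ is the support of a Radon measure $\mu$ on $\mathbb R^n$). Then equality holds in \eqref{incl} if and only if there is $\varepsilon>0$ such that
\begin{equation}\label{atoms}
\mu\bigl(\{x\in X:\mu(\{x\})\le a\}\bigr)\le a^\varepsilon\quad\text{for all sufficiently small }a>0.
\end{equation}
In particular, \eqref{incl} is proper whenever $\mu$ is not purely atomic.
\item There is a compact metric space with a nonatomic Borel probability measure of full support on which equality holds in \eqref{incl} for all $q$ and $v$.
\end{enumerate}
\end{theorem}

\begin{remark}
Both alternatives occur among purely atomic doubling measures. Given positive integers $n_j$, put the mass $4^{-j}/n_j$ at each point $4^{-j}(1+i/n_j)\in\mathbb R$, where $j\ge1$ and $0\le i<n_j$. On the support of this measure, $\mu(B(x,r))\approx\mu(\{x\})+r$ for $r\le1$. Condition \eqref{atoms} holds exactly when $\log n_j=O(j)$.
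\end{remark}

For the second question, we use the gauge $h(t)=t\,w(t)^{q'}$ and the Hausdorff content
\[
H(E)=\inf\Big\{\sum_jh(\mu(B_j)):\ E\subseteq\bigcup_jB_j,\ B_j\text{ balls}\Big\}.
\]
For $\lambda>0$, set
\[
D_f(\lambda)=\inf\bigl\{H(E):\ E\text{ measurable},\ \|f\|_{L^q(X\setminus E)}\le\lambda\bigr\}.
\]
This is the content that must be removed from $X$ to bring the $L^q$ norm of $f$ down to $\lambda$.

\begin{theorem}\label{T3}
Let $X$ be of homogeneous type, $1<q\le\infty$, $k\ge0$ and $v>-1$. Then, for every $f\in L^1(X)$,
\begin{equation}\label{formula}
\|f\|_{B^{k,v}_q(X)}\approx\int_0^\infty D_f(\lambda)^{1/q'}\,d\lambda.
\end{equation}
Thus $f\in B^{k,v}_q(X)$ if and only if the integral converges.
\end{theorem}

\begin{remark}
For $q=\infty$ the right side of \eqref{formula} is the Choquet integral of $|f|$, taken modulo null sets. That case is essentially classical; see Adams \cite{Ad}, and \cite{Fe,So} for the related notion of entropy. For $q<\infty$, Kalita \cite{Ka} and Adams and Xiao \cite{AX} described preduals of Morrey spaces by an infimum of weighted $L^q$ norms, and our proof uses their way of attaching a weight to a decomposition. Another description, through sums of spaces defined by $L^q$ norms outside concentric balls, is given in \cite{GM}.
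\end{remark}

Formula \eqref{formula} lets us answer the third question one distribution function at a time. Let $f^*$ be the nonincreasing rearrangement of $|f|$ on $(0,\infty)$, and call a function $g$ on $X$ a \emph{rearrangement} of $f$ if $g^*=f^*$. Define
\[
\mathcal N(f)=
\begin{cases}
\displaystyle\int_0^\infty f^*(t)w(t)\,dt, & 0\le k<1/q',\\[3mm]
\displaystyle\|f\|_{L^1}+\int_0^1\|f^*\|_{L^q(t,\infty)}\Big(\log\frac et\Big)^{v-1}\frac{dt}t, & k=1/q',\ v<0,\\[3mm]
\|f\|_{L^1}+\|f\|_{L^q}, & \text{otherwise}.
\end{cases}
\]
When $k=0$, this is a norm for $\LL^{1+v}(X)$.

\begin{theorem}\label{T4}
Let $X$ be a nonatomic space of homogeneous type. Every $f\in L^1(X)$ has two rearrangements $g_-$ and $g_+$ for which the following hold simultaneously for all $1<q\le\infty$, $k\ge0$ and $v>-1$, with constants independent of $f$.
\begin{enumerate}
\item $\|f\|_{B^{k,v}_q(X)}\gtrsim\mathcal N(f)$ and $\|g_-\|_{B^{k,v}_q(X)}\approx\mathcal N(f)$.
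\item If $\mu(X)<\infty$, then $\|f\|_{B^{k,v}_q(X)}\lesssim\|f\|_{L^q}$ and $\|g_+\|_{B^{k,v}_q(X)}\approx\|f\|_{L^q}$.
\item If $\mu(X)=\infty$ and $f\ne0$, then $g_+\notin B^{k,v}_q(X)$.
\end{enumerate}
\end{theorem}

By Theorem \ref{T2}(2), part (2) can fail without doubling.

Let $\Phi_0$ be a Young function that is linear near $0$ and, for large $t$, satisfies
\[
\Phi_0(t)\approx
\begin{cases}
t(\log t)^{1+v}, & k=0,\\
\bigl(t(\log t)^{v}\bigr)^{1/(1-k)}, & 0<k<1/q',\ \text{ or }\ k=1/q'<1\text{ and }v<0,\\
\exp(t^{-1/v}), & k=1,\ q=\infty,\ v<0,\\
t^q, & \text{otherwise}.
\end{cases}
\]
In the last line $t^\infty$ means $\infty$.

\begin{corollary}\label{C}
Let $X$ be a nonatomic space of homogeneous type, $1<q\le\infty$, $k\ge0$ and $v>-1$. Let $\Phi$ be any Young function.
\begin{enumerate}
\item $B^{k,v}_q(X)\subseteq L^\Phi(X)$ if and only if $L^{\Phi_0}(X)\subseteq L^\Phi(X)$.
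\item $L^\Phi(X)\subseteq B^{k,v}_q(X)$ if and only if $\mu(X)<\infty$ and $L^\Phi(X)\subseteq L^q(X)$.
\end{enumerate}
\end{corollary}

\subsection{Special cases}

On the sphere, Theorem \ref{T4} gives
\begin{align*}
\text{some rearrangement of $f$ lies in }B^{0,v}_q(\Sp)&\iff f\in\LL^{1+v}(\Sp),\\
\text{every rearrangement of $f$ lies in }B^{0,v}_q(\Sp)&\iff f\in L^q(\Sp).
\end{align*}
Moreover, \emph{every} integrable function outside $\bigcup_{p>1}L^p$ has a rearrangement that belongs to no block space with $q>1$. These statements contain Theorem \ref{B}, and they hold on every nonatomic space of homogeneous type with finite measure.

We also see that $L^p(\Sp)\subseteq B^{k,v}_q(\Sp)$ exactly when $p\ge q$. Hence the inclusion $\bigcup_{p>1}L^p\subseteq B^{0,0}_q$, quoted in \cite[Theorem B]{CJWW}, is not valid for a fixed $q$. This can also be seen from the example in \cite[proof of Theorem D]{HAP}.

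The second special case is the space $\mathscr B^{0,v}_q(X)$ of \cite{CJWW}, in which blocks may be supported on arbitrary sets of finite positive measure. It was identified there with $\LL^{1+v}(X)$ when $\mu(X)<\infty$. The proof of Theorem \ref{T1} applies to any family of sets of finite positive measure in place of the balls. Taking $B=E$ in \eqref{D} therefore removes the restriction $\mu(X)<\infty$.

\medskip
Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{S1}, \ref{S2}, \ref{S3} and \ref{S4}, respectively. Section \ref{S5} contains the proof of Corollary \ref{C}.

\medskip
\noindent\textbf{Notation.}
The exponent $q'$ is defined by $1/q+1/q'=1$. Constants implicit in $\lesssim$ and $\approx$ may depend on $X,q,k,v$, and the quantities compared may be infinite. We abbreviate $\|f\|_{B^{k,v}_q(X)}$ to $\nb f$ and $\|f\|_{L^q(X)}$ to $\|f\|_q$. The cardinality of $T$ is $\#T$.

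\section{Proof of Theorem \ref{T1}}\label{S1}

For every $k\ge0$, the definition of the norm can be rewritten as
\begin{equation}\label{norm}
\nb f=\inf\Big\{\sum_jh(\mu(B_j))^{1/q'}\|f_j\|_q:\ f=\sum_jf_j,\ f_j=0\text{ outside }B_j\Big\}.
\end{equation}
When the sum in \eqref{norm} is finite, H\"older's inequality shows that $\sum_jf_j$ converges absolutely in $L^1$ and almost everywhere. The norm dominates $\|f\|_1$, is monotone in $|f|$ and is countably subadditive. In particular it is complete.

In the rest of this section $k=0$ and $\beta=1+v$, so that $w\approx\ell^\beta$. The function $\ell$ is decreasing, $\ell\ge1$, and
\begin{equation}\label{slow}
\ell(\rho s)\le\ell(s)\bigl(1+\log(1/\rho)\bigr),\qquad 0<\rho\le1.
\end{equation}
Hence $\int_0^t\ell^\gamma\approx t\ell(t)^\gamma$ for each $\gamma>0$. Put $W(t)=\int_0^t\ell^\beta$ and consider the Lorentz norm
\[
\Lambda(f)=\int_0^\infty f^*(t)\ell(t)^\beta\,dt=\int_0^\infty W\bigl(\mu(\{|f|>\lambda\})\bigr)\,d\lambda.
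\]
The Banach function space it defines is $\LL^\beta(X)$. Indeed, both spaces lie in $L^1$. The bound $f^*(t)\le\|f\|_1/t$ gives $\log(2+f^*(t))\le C_f\ell(t)$. Conversely, for $t<1$ either $f^*(t)\le t^{-1/2}$ or $\ell(t)\lesssim\log(2+f^*(t))$.

\subsection{Proof of \eqref{incl}}
If $f_j$ vanishes outside a ball of measure $t$, then
\[
\Lambda(f_j)\le\|f_j\|_q\Big(\int_0^t\ell^{\beta q'}\Big)^{1/q'}\lesssim h(t)^{1/q'}\|f_j\|_q.
\]
By \eqref{norm}, $\Lambda(f)\lesssim\nb f$.

\subsection{Sufficiency of \eqref{D}}
Let $0<\mu(E)<\infty$ and $E_0=E$. As long as $t_i=\mu(E_i)$ is positive, let $B_i$ be a ball satisfying \eqref{D} for $E_i$, and put $E_{i+1}=E_i\setminus B_i$. Then
\[
\mu(B_i)\le K(t_i-t_{i+1}),\qquad \ell(\mu(B_i))\le K\ell(t_i).
\]
If the process does not stop, the first inequality gives $\mu(B_i)\to0$, and then the second gives $t_i\to0$. In either case $\chi_E=\sum_i\chi_{E_i\cap B_i}$ almost everywhere, and
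\[
\nb{\chi_E}\lesssim\sum_i\mu(B_i)\ell(\mu(B_i))^\beta\le K^{1+\beta}\sum_i(t_i-t_{i+1})\ell(t_i)^\beta\le K^{1+\beta}W(\mu(E)).
\]
Since $|f|\le\sum_{n\in\mathbb Z}2^{n+1}\chi_{\{|f|>2^n\}}$, it follows that $\nb f\lesssim\Lambda(f)$.

\subsection{Necessity of \eqref{D}}
Suppose that equality holds in \eqref{incl}. The open mapping theorem gives $\nb f\lesssim\Lambda(f)$. So, if $t=\mu(E)\in(0,\infty)$, there is a decomposition $\chi_E=\sum_jf_j$ as in \eqref{norm} with
\[
\sum_j\mu(B_j)^{1/q'}\ell(\mu(B_j))^\beta\|f_j\|_q\le Ct\,\ell(t)^\beta,
\]
where $C$ does not depend on $E$. Integrating the decomposition over $E$ gives
\[
t\le\sum_j\mu(E\cap B_j)^{1/q'}\|f_j\|_q.
\]
Hence one of the balls, say $B$, satisfies
\begin{equation}\label{oneball}
\ell(s)^\beta\le C\rho^{1/q'}\ell(t)^\beta,\qquad\text{where } s=\mu(B),\quad\rho=\mu(E\cap B)/s\in(0,1].
\end{equation}
This yields the second inequality in \eqref{D}. Since $t\ge\rho s$, \eqref{slow} and \eqref{oneball} also give
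\[
1\le C\rho^{1/q'}\bigl(1+\log(1/\rho)\bigr)^\beta.
\]
Thus $\rho$ is bounded below independently of $E$, which is the first inequality in \eqref{D}. Theorem \ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}\label{S2}

Every atom of $\mu$ is a single point up to a null set. To see this, note that $\mu$ is $\sigma$-finite and positive on balls, so a maximal $r$-separated set is countable. Thus $X$ is covered by countably many balls of radius $r$. An atom lies, up to a null set, in one such ball for each $r=1/n$, and the intersection of these balls has at most one point. Consequently, a set $Y$ containing no point of positive mass has subsets of every measure between $0$ and $\mu(Y)$.

We use the adjacent dyadic systems of Hyt\"onen and Kairema. The following statement combines \cite[Theorems 2.2 and 4.1]{HK} with the doubling of $\mu$.

\begin{lemma}\label{dyadic}
Let $X$ be of homogeneous type. There are a constant $C_0\ge1$ and finitely many systems $\mathscr D^1,\dots,\mathscr D^L$ of Borel sets, called cubes, with the following properties. Each $\mathscr D^i$ consists of countable partitions $\mathscr D^i_n$ of $X$, $n\in\mathbb Z$, and $\mathscr D^i_{n+1}$ refines $\mathscr D^i_n$. For each ball $B$ there are a cube $Q$ and a ball $B'$ with $B\subseteq Q\subseteq B'$ and $\mu(B')\le C_0\mu(B)$.
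\end{lemma}

Each system cuts out at most $2N$ subsets from a set of $N\ge1$ points. Hence either hypothesis of Theorem \ref{T2}(1) implies the following property.
\begin{itemize}
\item[(V)] There are a VC class $\mathcal V$ of measurable sets and $C_0\ge1$ such that every ball $B$ lies in some $V\in\mathcal V$ with $\mu(V)\le C_0\mu(B)$.
\end{itemize}

\begin{lemma}\label{spread}
Assume \textup{(V)}. Let $Y$ contain no point of positive mass, with $0<\mu(Y)<\infty$, and let $0<\theta\le1$ and $\eta>0$. Then there is $E\subseteq Y$ such that $\mu(E)=\theta\mu(Y)$ and
\[
\mu(E\cap B)\le C_0\theta\mu(B)+\eta\quad\text{for every ball }B.
\]
\end{lemma}

\begin{proof}
The class $\mathcal V$ is totally bounded for the pseudometric $\mu((V\triangle V')\cap Y)$. We recall Dudley's argument \cite{Du}. If $m\ge2$ members have mutual distances at least $\delta\mu(Y)$, then $N=\lceil2\delta^{-1}\log m\rceil$ independent random points of $Y$ distinguish all of them with positive probability. Hence $m\le(N+1)^\nu$, which bounds $m$.

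Choose an $\eta/2$-net $V_1,\dots,V_m$. Let $E$ occupy the proportion $\theta$ of each cell of the finite partition of $Y$ generated by these sets. If $V\in\mathcal V$ is within $\eta/2$ of $V_i$, then
\[
\mu(E\cap V)\le\theta\mu(Y\cap V_i)+\eta/2\le\theta\mu(V)+\eta.
\]
Now apply (V).
\end{proof}

\subsection{Proof of part (1)}
By Theorem \ref{T1}, we must show that \eqref{atoms} is equivalent to the existence of a constant $K$ as in \eqref{D}.

Suppose that \eqref{atoms} holds for $a\le a_0$, where we may take $a_0,\varepsilon\le1$. Then $\mu$ is purely atomic. Given $E$ with $0<\mu(E)<\infty$, let $x\in E$ have the largest mass $a$. A small ball $B$ centered at $x$ satisfies $a\le\mu(B)\le2a\le2\mu(B\cap E)$. If $a>a_0$, then $\ell(\mu(B))\le\ell(a_0)\ell(\mu(E))$. If $a\le a_0$, then $\mu(E)\le a^\varepsilon$, so
\[
\ell(\mu(E))\ge\ell(a^\varepsilon)\ge\varepsilon\ell(a)\ge\varepsilon\ell(\mu(B)).
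\]
This proves \eqref{D}.

Conversely, assume \eqref{D} and put $\theta=(8C_0K)^{-1}$. Suppose that a set $E$ with $0<\mu(E)<\infty$ satisfies
\begin{equation}\label{thin}
\mu(E\cap B)\le4C_0\theta\mu(B)+\eta\quad\text{for every ball }B.
\end{equation}
The ball given by \eqref{D} then has $\mu(B)\le\mu(B)/2+K\eta$. Therefore
\begin{equation}\label{test}
\ell(2K\eta)\le K\ell(\mu(E)).
\end{equation}
If $\mu$ were not purely atomic, Lemma \ref{spread} would provide such sets with $\mu(E)$ fixed and $\eta$ arbitrarily small. This contradicts \eqref{test}, so $\mu$ is purely atomic.

Next, let $Y$ consist of $N$ points with masses in $(a/2,a]$, where $1\le N\le1/a$. Form $E\subseteq Y$ by keeping each point independently with probability $\theta$. For $T\subseteq Y$ we have
\[
\mathbb E\,e^{\#(E\cap T)}=(1+(e-1)\theta)^{\#T}\le e^{2\theta\#T}.
\]
Put $\tau=\nu\log(N+1)+\log(4/\theta)$. By Markov's inequality and the VC property, with probability at least $1-\theta/4$,
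\[
\#(E\cap V)\le2\theta\,\#(Y\cap V)+\tau\quad\text{for all }V\in\mathcal V.
\]
Also, $\#E\ge\theta N/2$ with probability at least $\theta/2$, because $\#E\le N$ and $\mathbb E\,\#E=\theta N$. Some $E$ therefore has both properties. It satisfies $\mu(E)\ge\theta Na/4$, and \eqref{thin} holds with $\eta=a\tau$.

For small $a$ we have $2Ka\tau\le a^{1/2}$, uniformly in $N\le1/a$. Then \eqref{test} gives $a^{-1/(2K)}\le e+4/(\theta Na)$. Hence, for all sufficiently small $a$,
\[
Na\le8\theta^{-1}a^{1/(2K)}.
\]
For small $a$ this rules out $N=\lfloor1/a\rfloor$. So there are fewer than $1/a$ points with mass in $(a/2,a]$, and we may take $Y$ to be the set of all of them, if there are any. Their total mass is thus at most $8\theta^{-1}a^{1/(2K)}$. Summing this bound over $a,a/2,a/4,\dots$ proves \eqref{atoms} with $\varepsilon=1/(4K)$.

\subsection{Proof of part (2)}
We perturb the metric of a Cantor set so that a large supply of sets become balls.

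Let $X=\{0,1,2\}^{\mathbb N}$. Let $\mu$ be the product measure under which the $n$th coordinate, $n\ge1$, equals $2$ with probability $2^{-n}$ and takes the other two values with equal probabilities. It is nonatomic and has full support. For $x\ne y$, let $\rho(x,y)=4^{-n}$, where $n$ is the first index with $x_n\ne y_n$. Then $\rho$ is an ultrametric and $(X,\rho)$ is compact.

Let $Q$ be a cylinder of length $n-1\ge0$, and put $Q'=\{x\in Q:x_n=2\}$. List the clopen sets $U$ with $Q'\subseteq U\subseteq Q$ as $U_{Q,1},U_{Q,2},\dots$, and choose pairwise disjoint cylinders $C_{Q,i}\subseteq Q'$. Choose $m_{Q,i}>n$ so that membership in $U_{Q,i}$ and in $C_{Q,i}$ depends only on the first $m_{Q,i}$ coordinates. Set
\[
\xi(x,y)=\xi(y,x)=4^{-m_{Q,i}}\quad\text{if }x\in C_{Q,i},\ y\in Q\setminus U_{Q,i},
\]
and $\xi=0$ for all other pairs. This is unambiguous: $Q$ is the smallest cylinder containing both points, and the point that lies in $Q'$ determines $i$. Put $d=\rho+\xi$. Then $\rho\le d\le\frac54\rho$.

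To check that $d(x,y)\le d(x,z)+d(z,y)$, we may assume $\rho(x,z)\le\rho(z,y)$, so that $\rho(x,y)\le\rho(z,y)$. The inequality is clear if $\xi(x,y)\le\rho(x,z)$. Otherwise $\xi(x,y)=4^{-m_{Q,i}}$ for some $Q,i$, and $x,z$ share their first $m_{Q,i}$ coordinates. In that case $d(z,y)=d(x,y)$. Thus $(X,d)$ is a compact metric space. By construction,
\[
B\bigl(x,4^{-n}+4^{-m_{Q,i}}\bigr)=U_{Q,i}\qquad\text{for }x\in C_{Q,i}.
\]
So every clopen set between $Q'$ and $Q$ is a ball.

It remains to verify \eqref{D}. Let $t=\mu(E)>0$ and choose $n\ge1$ with $t/4<2^{-n}\le t/2$. One of the $3^{n-1}$ cylinders $Q$ of length $n-1$ satisfies
\[
b:=\mu(E\cap Q)\ge\frac t2\bigl(\mu(Q)+3^{1-n}\bigr),
\]
since both sides sum to $t$ over these cylinders. Hence $\mu(Q')=2^{-n}\mu(Q)\le b$ and $b\ge t^3/8$. Choose a clopen set $U\subseteq Q$ with $\mu(U\triangle(E\cap Q))\le b/2$. The ball $B=U\cup Q'$ satisfies
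\[
\mu(B\cap E)\ge b/2,\qquad t^3/16\le\mu(B)\le5b/2.
\]
This gives \eqref{D} with an absolute constant, and Theorem \ref{T2} follows from Theorem \ref{T1}.

\section{Proof of Theorem \ref{T3}}\label{S3}

The content $H$ is countably subadditive, and $\mu\le H$ on measurable sets. We need the following form of the sublinearity of the Choquet integral (compare \cite{Ad}).

\begin{lemma}\label{choquet}
Let $X$ be of homogeneous type and $u=\sum_jc_j\chi_{B_j}$, where $c_j\ge0$ and the $B_j$ are balls. Then
\[
\int_0^\infty H(\{u>\lambda\})\,d\lambda\lesssim\sum_jc_jh(\mu(B_j)).
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Take $B_j\subseteq Q_j\subseteq B_j'$ from Lemma \ref{dyadic}. Since $w$ is nonincreasing, $H(Q_j)\le h(\mu(B_j'))\le C_0h(\mu(B_j))$. Sorting the cubes by system, we get $u\le u_1+\dots+u_L$, and so $\{u>\lambda\}\subseteq\bigcup_i\{u_i>\lambda/L\}$. It is therefore enough to prove that
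\begin{equation}\label{tree}
\int_0^\infty H(\{\tilde u>\lambda\})\,d\lambda\le\sum_Qc_QH(Q),\qquad\tilde u=\sum_Qc_Q\chi_Q,
\end{equation}
when the right side is finite and the sum runs over cubes of positive measure in one system. Cubes of different generations are regarded as distinct.

Let $s_Q$ be the sum of the coefficients of the strict ancestors of $Q$. It is finite, since each ancestor has content at least $\mu(Q)$. For a fixed $x$, the sum of $c_Q$ over the cubes $Q\ni x$ of generation at most $n$ tends to $0$ as $n\to-\infty$, and to $\tilde u(x)$ as $n\to\infty$. So if $\tilde u(x)>\lambda>0$, then $x$ lies in a cube with $s_Q\le\lambda<s_Q+c_Q$. Hence
\[
H(\{\tilde u>\lambda\})\le\sum_QH(Q)\,\chi_{[s_Q,\,s_Q+c_Q)}(\lambda).
\]
Integration in $\lambda$ gives \eqref{tree}.
\end{proof}

Denote the integral in \eqref{formula} by $J(f)$.

\subsection{Proof that $\nb f\le4J(f)$}
Suppose that $g\in L^q$ vanishes outside a set $E$ of finite content. Split $g$ into disjointly supported pieces along a cover of $E$ by balls, and apply H\"older's inequality to the sum in \eqref{norm}. This gives
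\begin{equation}\label{piece}
\nb g\le H(E)^{1/q'}\|g\|_q.
\end{equation}

Let $J(f)<\infty$ and $\varepsilon>0$. Since $D_f$ is nonincreasing, there are measurable sets $E_n$, $n\in\mathbb Z$, with
\[
\|f\|_{L^q(X\setminus E_n)}\le2^n,\qquad\sum_n2^nH(E_n)^{1/q'}\le2J(f)+\varepsilon.
\]
Then $f=0$ almost everywhere outside $\bigcup_nE_n$. Also $\sum_{n\ge0}\mu(E_n)<\infty$, so almost every point of $\bigcup_nE_n$ lies in exactly one of the sets $F_n=E_n\setminus\bigcup_{m>n}E_m$. As $\|f\chi_{F_n}\|_q\le2^{n+1}$, \eqref{piece} yields
\[
\nb f\le\sum_n2^{n+1}H(E_n)^{1/q'}\le4J(f)+2\varepsilon.
\]

\subsection{Proof that $J(f)\lesssim\nb f$}
Take a decomposition $f=\sum_jf_j$ as in \eqref{norm}, with all $f_j\ne0$. Write
\[
h_j=h(\mu(B_j)),\qquad\lambda_j=h_j^{1/q'}\|f_j\|_q,\qquad S=\sum_j\lambda_j,
\]
and assume $S<\infty$. Put $c_j=\lambda_j/h_j$ and $u=\sum_jc_j\chi_{B_j}$. For $m\in\mathbb Z$, let
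\[
t_m=H(\{u>2^m\}),\qquad b_m=\|f\|_{L^q(\{u\le2^m\})}.
\]
We claim that
\begin{equation}\label{two}
\sum_m2^mt_m\lesssim S,\qquad\bigl\|(2^{-m/q'}b_m)_m\bigr\|_{l^q(\mathbb Z)}\lesssim S^{1/q}.
\end{equation}
The first bound follows from Lemma \ref{choquet}. If $q=\infty$, then $c_j=\|f_j\|_\infty$ and $|f|\le u$, which gives the second. If $q<\infty$, H\"older's inequality gives
\[
|f|^q\le u^{q-1}G,\qquad\text{where } G=\sum_jc_j^{1-q}|f_j|^q\ \text{ and }\ \int_XG\,d\mu=S.
\]
Consequently,
\[
\sum_m2^{-m(q-1)}b_m^q\le\int_{\{0<u<\infty\}}G\,u^{q-1}\sum_{m:\,2^m\ge u}2^{-m(q-1)}\,d\mu\lesssim S,
\]
and \eqref{two} is proved.

By definition, $D_f(\lambda)\le t_m$ whenever $\lambda\ge b_m$. The sequence $b_m$ is nondecreasing. By \eqref{two}, $b_m\to0$ as $m\to-\infty$ and $t_m\to0$ as $m\to\infty$. In particular $D_f(\lambda)=0$ for $\lambda\ge\sup_mb_m$. Using H\"older's inequality and \eqref{two}, we obtain
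\[
J(f)\le\sum_m(b_{m+1}-b_m)\,t_m^{1/q'}\le\sum_m\bigl(2^{-m/q'}b_{m+1}\bigr)(2^mt_m)^{1/q'}\lesssim S.
\]
Taking the infimum over decompositions finishes the proof of Theorem \ref{T3}.

\section{Proof of Theorem \ref{T4}}\label{S4}

In this section $X$ is nonatomic and of homogeneous type. We use two standard facts.

First, a measurable set $F\subseteq X$ of positive measure admits a measure-preserving map into any subinterval of $(0,\infty)$ of length $\mu(F)$. For finite measure see \cite[Chapter 2, Section 7]{BS}; the general case follows by splitting $F$. If $\sigma:X\to(0,\mu(X))$ preserves measure, then $f^*\circ\sigma$ is a rearrangement of $f$.

Second, if $\mu(X)<\infty$, then $X$ is bounded and hence is a ball. Indeed, if $R=d(x_0,x)\ge1$, then $B(x,R/(2A))$ misses $B(x_0,R/(2A))$, and its measure is at least $c\mu(B(x_0,1))$ by doubling. This is impossible for large $R$.

\subsection{Proof of part (1)}
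Define
\begin{equation}\label{psi}
\psi(t)=\inf_{s\ge t}h(s)^{1/q'}\quad(t>0),\qquad\psi(0)=0,
\end{equation}
and
\[
m_f(\lambda)=\min\{t\ge0:\|f^*\|_{L^q(t,\infty)}\le\lambda\},\qquad I(f)=\int_0^\infty\psi(m_f(\lambda))\,d\lambda.
\]
The minimum exists because $f^*(t)\le\|f\|_1/t$ and the norm is right-continuous in $t$. Note that $m_f\le\mu(X)$. We prove that
\[
I(f)\lesssim\nb f,\qquad\nb{g_-}\lesssim I(f),\qquad I(f)\approx\mathcal N(f).
\]
Since $I(g_-)=I(f)$, these three estimates give part (1).

\smallskip
\noindent\textbf{Step 1: the lower bound.}
We have $\psi(\mu(E))\le H(E)^{1/q'}$ whenever $t=\mu(E)\in(0,\infty)$. Indeed, consider a cover of $E$ by balls $B_j$. If some $\mu(B_j)\ge t$, then $h(\mu(B_j))\ge\psi(t)^{q'}$. Otherwise
\[
\sum_jh(\mu(B_j))\ge w(t)^{q'}\sum_j\mu(B_j)\ge h(t)\ge\psi(t)^{q'}.
\]
Moreover, $\|f\|_{L^q(X\setminus E)}\ge\|f^*\|_{L^q(\mu(E),\infty)}$. It follows that $D_f(\lambda)^{1/q'}\ge\psi(m_f(\lambda))$, and Theorem \ref{T3} gives $I(f)\lesssim\nb f$.

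\smallskip
\noindent\textbf{Step 2: the function $g_-$.}
Fix $x_0\in X$, and let $B_j=B(x_0,2^j)$ and $V_j=\mu(B_j)$ for $j\in\mathbb Z$. Then $V_j\to0$ as $j\to-\infty$, $V_j\to\mu(X)$ as $j\to\infty$, and $V_{j+1}\lesssim V_j$. Let $\sigma$ map $B_{j+1}\setminus B_j$ to $(V_j,V_{j+1})$ preserving measure, whenever $V_j<V_{j+1}$. Put $g_-=f^*\circ\sigma$.

If $m_f(\lambda)=0$, then $D_{g_-}(\lambda)=0$. Otherwise let $s\ge m_f(\lambda)$. If $s<\mu(X)$, take the least $j$ with $V_j\ge s$. If $s\ge\mu(X)$, take $j$ with $B_j=X$. In both cases $V_j\ge m_f(\lambda)$ and $h(V_j)\lesssim h(s)$. Since
\[
\|g_-\|_{L^q(X\setminus B_j)}=\|f^*\|_{L^q(V_j,\infty)}\le\lambda,
\]
we get $D_{g_-}(\lambda)\lesssim h(s)$. Taking the infimum over $s$ and applying Theorem \ref{T3}, we obtain $\nb{g_-}\lesssim I(f)$.

\smallskip
\noindent\textbf{Step 3: evaluation of $I(f)$.}
For $\omega\ge0$, Fubini's theorem gives
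\begin{equation}\label{fub}
\int_0^\infty\int_0^{m_f(\lambda)}\omega(t)\,dt\,d\lambda=\int_0^\infty\|f^*\|_{L^q(t,\infty)}\,\omega(t)\,dt.
\end{equation}
Since $f^*$ is nonincreasing,
\begin{equation}\label{tail}
t^{1/q}f^*(2t)\le\|f^*\|_{L^q(t,\infty)}\le\sum_{j\ge0}(2^jt)^{1/q}f^*(2^jt)\lesssim\int_{t/2}^\infty f^*(s)s^{-1/q'}\,ds.
\end{equation}

If $k<1/q'$, then $\psi(t)\approx t^{1/q'}w(t)\approx\int_0^ts^{-1/q}w(s)\,ds$. Apply \eqref{fub} with $\omega(t)=t^{-1/q}w(t)$, and then \eqref{tail}. This gives
\[
\int_0^\infty f^*(2t)w(t)\,dt\lesssim I(f)\lesssim\int_0^\infty f^*(s)s^{-1/q'}\psi(2s)\,ds,
\]
so $I(f)\approx\int_0^\infty f^*w$. The same computation with $1$ in place of $w$ shows that
\begin{equation}\label{L1}
\int_0^\infty m_f(\lambda)^{1/q'}\,d\lambda\approx\|f\|_1.
\end{equation}

If $k\ge1/q'$, then $h(t)^{1/q'}\approx t^{1/q'-k}(\log(e/t))^v$ for $t\le1$, and $h(t)=t$ for $t\ge1$. When $k=1/q'$ and $v<0$, it follows that
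\[
\psi(t)\approx t^{1/q'}+\int_0^{\min(t,1)}\Big(\log\frac es\Big)^{v-1}\frac{ds}s.
\]
In the remaining cases $\psi(t)\approx t^{1/q'}+\chi_{(0,\infty)}(t)$, and $m_f(\lambda)>0$ exactly when $\lambda<\|f\|_q$. In either situation \eqref{fub} and \eqref{L1} give $I(f)\approx\mathcal N(f)$.

\subsection{Proof of parts (2) and (3)}
We place the large values of $f$ on sets that are spread thinly across all balls. Sets of this kind underlie the examples in \cite[Lemma 2.3]{CJWW} and \cite[Proposition 3.1]{HAP}. The next lemma is a version of the latter construction for arbitrary subsets of $X$.

\begin{lemma}\label{frost}
Let $0<\mu(Y)<\infty$ and $0<\theta\le1$. There is a set $F\subseteq Y$, independent of $q,k,v$, such that $\mu(F)=\theta\mu(Y)$ and
\[
\mu(F\cap E)\le C_1\theta H(E)\quad\text{for every measurable set }E.
\]
The constant $C_1$ depends only on $X$ and $v$.
\end{lemma}

\begin{proof}
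Put $\delta=\exp(-e^{1/\theta})$, and let $F$ be given by Lemma \ref{spread} with $\eta=\theta\delta$. If $\mu(B)\ge\delta$, then $\mu(F\cap B)\le(C_0+1)\theta\mu(B)$. If $\mu(B)<\delta$, then, for every $k\ge0$,
\[
w(\mu(B))\ge c_v\ell(\delta)^{1+v}\ge c_ve^{(1+v)/\theta}\ge c_v(1+v)/\theta.
\]
In both cases $\mu(F\cap B)\le C_1\theta h(\mu(B))$. Sum this over a cover of $E$.
\end{proof}

Suppose that $M=\mu(X)<\infty$. As $X$ is a ball, $\nb f\le h(M)^{1/q'}\|f\|_q$. Use Lemma \ref{frost} successively to choose disjoint sets $F_2,F_3,\dots$ with $\mu(F_m)=2^{-m}M$. At each step we take for $Y$ the complement of the sets already chosen. Its measure is at least $M/2$, so $\theta\le2^{1-m}$. Let $F_1=X\setminus\bigcup_{m\ge2}F_m$. Let $\sigma$ map $F_m$ to $(2^{-m}M,2^{1-m}M)$ preserving measure, and put $g_+=f^*\circ\sigma$.

If $H(E)\le M/(4C_1)$, then $\mu(F_m\setminus E)\ge2^{-m-1}M$ for every $m\ge2$. For $q<\infty$ this gives
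\[
\|g_+\|_{L^q(X\setminus E)}^q\ge\sum_{m\ge2}2^{-m-1}Mf^*(2^{1-m}M)^q\ge\frac14\|f\|_q^q.
\]
For $q=\infty$ it gives $\|g_+\|_{L^\infty(X\setminus E)}=\|f\|_\infty$. Hence $D_{g_+}(\lambda)\ge M/(4C_1)$ whenever $\lambda<\|f\|_q/4$. By Theorem \ref{T3}, $\nb{g_+}\gtrsim\|f\|_q$. This proves part (2).

Now suppose that $\mu(X)=\infty$ and $f\ne0$. Fix $b>0$ with $f^*(b)>0$. For $m\ge1$, let $F_m$ be given by Lemma \ref{frost} with $\theta=2^{-m^2}$, where $Y$ has measure $2^{m^2-m}b$ and misses $F_1,\dots,F_{m-1}$. Then $\mu(F_m)=2^{-m}b$. Let $\sigma$ map $\bigcup_mF_m$ to $(0,b)$ and its complement to $(b,\infty)$, preserving measure. Put $g_+=f^*\circ\sigma$.

For any decomposition $g_+=\sum_jf_j$ as in \eqref{norm},
\[
2^{-m}bf^*(b)\le\sum_j\mu(F_m\cap B_j)^{1/q'}\|f_j\|_q\le\bigl(C_12^{-m^2}\bigr)^{1/q'}\sum_jh(\mu(B_j))^{1/q'}\|f_j\|_q.
\]
Letting $m\to\infty$ shows that the last sum is infinite. This proves part (3), and with it Theorem \ref{T4}.

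\section{Proof of Corollary \ref{C}}\label{S5}

An Orlicz space is nonzero and contains all rearrangements of its elements. So part (2) follows from parts (2) and (3) of Theorem \ref{T4}.

For part (1) we compare fundamental functions, following the general principle of \cite{MPT}. Recall that $\|\chi_E\|_{L^\Phi}=1/\Phi^{-1}(1/\mu(E))$ for the Luxemburg norm, where $\Phi^{-1}$ is the right-continuous inverse. With $\psi$ as in \eqref{psi}, put $\varphi(t)=t^{1/q}\psi(t)$. This function is continuous and nondecreasing on $(0,\infty)$, and it equals $t$ for $t\ge1$. For $t\le1$, in the four cases of the definition of $\Phi_0$, it is comparable to
\[
t(\log(e/t))^{1+v},\qquad t^{1-k}(\log(e/t))^v,\qquad(\log(e/t))^v,\qquad t^{1/q},
\]
respectively. Therefore
\begin{equation}\label{fund}
\varphi(t)\approx1/\Phi_0^{-1}(1/t),\qquad t>0.
\end{equation}

We first show that $B^{k,v}_q(X)\subseteq L^{\Phi_0}(X)$. In the fourth case $L^{\Phi_0}=L^1\cap L^q$, and Theorem \ref{T4}(1) applies. In the other cases $\varphi(0+)=0$, and \eqref{fund} provides $c>0$ with $\Phi_0(c/\varphi(s))\le1/s$ for all $s>0$. Let $a$ vanish outside a ball of measure $t$, with $\|a\|_q\le1/\psi(t)$. Where $|a|\le1/\varphi(t)$, we have $\Phi_0(c|a|)\le1/t$. If $q=\infty$, this accounts for almost every point. If $q<\infty$, then at any other point $|a(x)|=1/\varphi(s)$ for some $s<t$, and
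\[
\Phi_0(c|a(x)|)\le1/s=\psi(s)^q|a(x)|^q\le\psi(t)^q|a(x)|^q.
\]
Thus $\int_X\Phi_0(c|a|)\,d\mu\le2$, and so $\|a\|_{L^{\Phi_0}}\le2/c$. Since $\psi\le h^{1/q'}$, \eqref{norm} gives $\|f\|_{L^{\Phi_0}}\lesssim\nb f$.

Conversely, suppose that $B^{k,v}_q(X)\subseteq L^\Phi(X)$. The embedding is continuous by the closed graph theorem. Let $f=\chi_E$, where $0<\mu(E)=t<\mu(X)$. Then $m_f\le t$, and $m_f(\lambda)=0$ for $\lambda\ge t^{1/q}$, so $I(f)\le\varphi(t)$. By Step 2 of Section \ref{S4},
\[
1/\Phi^{-1}(1/t)=\|g_-\|_{L^\Phi}\lesssim\nb{g_-}\lesssim\varphi(t).
\]
In view of \eqref{fund}, $\Phi_0^{-1}(y)\lesssim\Phi^{-1}(y)$ for all $y>1/\mu(X)$. Hence, for some $c>0$, we have $\Phi(ct)\le\Phi_0(t)$ for all $t$ if $\mu(X)=\infty$, and for all large $t$ if $\mu(X)<\infty$. In both cases $L^{\Phi_0}(X)\subseteq L^\Phi(X)$. Corollary \ref{C} is proved.

\end{document}
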